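# Low-degree hardness for correlated Erdős–Rényi graphs by a dimension count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding, Du and Li proved that, below Otter's threshold, low-degree polynomials have bounded advantage for detecting correlation between two sparse Erdős–Rényi graphs, after conditioning on a likely event. We give a short proof. The main step is that subgraph counts, restricted to that event, span a space of small dimension. Bessel's inequality then bounds the advantage, with no need to estimate individual Fourier coefficients of the conditioned law. The proof also gives a stronger theorem: the test may depend arbitrarily on one of the two graphs, and for bounded average degree it may have degree $n^{c}$ in the other.

## 1. Introduction

Let $p,s\in(0,1)$ and draw a parent graph $G\sim G(n,p)$ on $[n]$. Let $A$ and $B^0$ be obtained from $G$ by independently keeping each edge with probability $s$. Let $B=\pi(B^0)$, where $\pi$ is an independent uniform permutation of $[n]$. Put
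$$q=ps,\qquad \rho=\frac{s(1-p)}{1-ps}.$$
Given $\pi$, the pairs $(A_{ij},B_{\pi(i)\pi(j)})$ are independent, with Bernoulli($q$) marginals and correlation $\rho$. We write $\mathbb P$ for this model and $\mathbb Q$ for the law of two independent $G(n,q)$ graphs.

For a law $\mathbb P'$ on pairs of graphs and an integer $d\ge1$, the *degree-$d$ advantage* is
$$\operatorname{Adv}_d(\mathbb P')=\sup_f\frac{\mathbb E_{\mathbb P'}[f]}{\sqrt{\mathbb E_{\mathbb Q}[f^2]}},$$
where $f(A,B)$ ranges over nonzero multilinear polynomials of total degree at most $d$. Define $\operatorname{Adv}^+_d$ in the same way, but require only that $f$ have degree at most $d$ in the entries of $B$, with no restriction on its dependence on $A$. Clearly $\operatorname{Adv}_d\le \operatorname{Adv}_d^+$.

Otter [7] proved that the number of unlabeled trees on $v$ vertices is asymptotic to a constant times $v^{-5/2}\alpha^{-v}$, where $\alpha\approx0.338$. Hence, for an absolute constant $C_0$,
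$$\#\{\text{unlabeled trees with at most } m+1 \text{ vertices}\}\le C_0\,\alpha^{-m}. \tag{1}$$
This is the only non-elementary result we use.

### Previous results

Mao, Wu, Xu and Yu [6] showed that counting trees distinguishes $\mathbb P$ from $\mathbb Q$ in polynomial time when $\rho^2$ is a constant greater than $\alpha$ and $n\min(q,1-q)\ge n^{-o(1)}$. They also computed the unconditioned advantage. The matching lower bound for sparse graphs is part (b) of the following theorem.

**Theorem A** (Ding, Du and Li [4, Theorems 1.6 and 1.9]).

(a) *If $d=O(1/\rho)$, then $\operatorname{Adv}_d(\mathbb P)=O(1)$.*

(b) *Fix $\varepsilon>0$. Suppose that $1\le nq\le n^{o(1)}$, $\rho^2<\alpha-\varepsilon$, and*
$$\log d=o\Big(\frac{\log n}{\log nq}\wedge\sqrt{\log n}\Big). \tag{2}$$
*Then $\operatorname{Adv}_d(\mathbb P')=O(1)$ for some $\mathbb P'$ with $\operatorname{TV}(\mathbb P,\mathbb P')=o(1)$.*

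Part (a) is a short calculation, and the difficulty lies in (b). The proof in [4] conditions on the parent graph having no small dense subgraph. It reduces to a class of "admissible" polynomials, and then bounds each conditional Fourier coefficient through a delicate analysis of cancellations.

Chen, Ding, Gong and Li [2] developed this method further for correlated block models of constant average degree. They reach degree $n^{o(1)}$, for a law that is close to the planted law conditioned on an event of probability bounded away from zero. I know of no proof of (b) that avoids such coefficient estimates.

### What is new

**Theorem 1.** *Let $d\ge1$ be an integer and let $\lambda=\max(nq,1)$.*

(a) *For all $n,q,\rho$, we have $\operatorname{Adv}^+_d(\mathbb P)\le e^{\rho^2d^2}$.*

(b) *Let $\varepsilon>0$ and $n\ge256$. Suppose that $\rho^2\le\alpha-\varepsilon$ and*
$$\log d\le\frac{\varepsilon\log n}{8\log(8\lambda)}. \tag{3}$$
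*Then there is a set $\mathcal G$ of graphs such that $\mathbb P'=\mathbb P(\,\cdot\mid A\in\mathcal G)$ satisfies*
$$\operatorname{TV}(\mathbb P,\mathbb P')\le 2n^{-1/4},\qquad \operatorname{Adv}^+_d(\mathbb P')\le C_\varepsilon,$$
*where $C_\varepsilon$ depends only on $\varepsilon$.*

Theorem 1 implies Theorem A. Indeed, (2) gives $\log d\cdot\log(8nq)=o(\log n)$, so (3) holds for large $n$. Theorem 1 is also stronger in two ways.

- The restriction $\log d=o(\sqrt{\log n})$ disappears. For bounded $nq$, the degree may be $n^c$ for a constant $c>0$.
- The degree is restricted in only one of the two graphs.

The main contribution is the proof. The dimension count in Section 2 replaces Sections 3.2 and 3.3 and Appendix B of [4]. What remains, in Section 3, is one union bound and a count of trees with a few extra edges. Section 4 is not needed for Theorem 1. It rules out strong separation, and shows that the same argument handles the particular conditional law used in [4].

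Several ingredients are borrowed. Signed subgraph counts and the unconditioned case of the calculation come from [6]. Conditioning in low-degree bounds appears in [1, 3]. From [4] we take the use of local sparsity, the observation that monomials containing a forbidden subgraph vanish, and counting by spanning trees. The product formula over components is classical, and was used for forests in this model by Feng [5].

## 2. The dimension count

Identify graphs on $[n]$ with their edge sets, and let $\mu=G(n,q)$. Norms and inner products in this section are those of $L^2(\mu)$. This space has the orthonormal basis
$$\psi_S(X)=\prod_{ij\in S}\frac{X_{ij}-q}{\sqrt{q(1-q)}},\qquad S\subseteq\binom{[n]}2 .$$

A *shape* is an unlabeled graph with at most $n$ vertices, none of them isolated. The empty graph counts as a shape. For a shape $H$, let $|H|$ be its number of edges and let $N_H$ be the number of its copies $S\cong H$ in the complete graph on $[n]$. Define the signed and the ordinary subgraph counts
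$$\chi_H=N_H^{-1/2}\sum_{S\cong H}\psi_S,\qquad \operatorname{sub}_H(X)=\sum_{S\cong H}\ \prod_{ij\in S}X_{ij}.$$
The functions $\chi_H$ are orthonormal.

Let $\mathcal G$ be any set of graphs on $[n]$. Let $\mathcal H_k(\mathcal G)$ be the set of shapes with at most $k$ edges that occur as a subgraph, not necessarily induced, of some member of $\mathcal G$. Put
$$Z_d(\mathcal G)=\sum_{H\in\mathcal H_d(\mathcal G)}\rho^{2|H|}.$$

In the next lemma the sum on the left runs over *all* shapes with at most $d$ edges, while $Z_d(\mathcal G)$ involves only those that occur in $\mathcal G$.

**Lemma 2.** *For every $\mathcal G$,*
$$\sum_{|H|\le d}\rho^{2|H|}\,\|\mathbf 1_{\mathcal G}\chi_H\|^2\le Z_d(\mathcal G).$$

*Proof.* Fix $k\le d$. If $|H|\le k$, then $\chi_H$ is a multilinear polynomial of degree at most $k$ that is invariant under relabeling the vertices. Isomorphic monomials therefore have equal coefficients, so $\chi_H$ is a linear combination of the counts $\operatorname{sub}_J$ with $|J|\le k$.

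The count $\operatorname{sub}_J$ vanishes on $\mathcal G$ unless $J\in\mathcal H_k(\mathcal G)$. Hence the functions $\mathbf 1_{\mathcal G}\chi_H$ with $|H|\le k$ span a space of dimension $r\le\#\mathcal H_k(\mathcal G)$.

Let $u_1,\dots,u_r$ be an orthonormal basis of this space. Each $u_i$ vanishes outside $\mathcal G$, so $\langle \mathbf 1_{\mathcal G}\chi_H,u_i\rangle=\langle\chi_H,u_i\rangle$. Bessel's inequality for the orthonormal family $(\chi_H)$ gives
$$\sum_{|H|\le k}\|\mathbf 1_{\mathcal G}\chi_H\|^2=\sum_{i=1}^r\sum_{|H|\le k}\langle\chi_H,u_i\rangle^2\le r\le\#\mathcal H_k(\mathcal G). \tag{4}$$

Finally, put $w_k=\rho^{2k}-\rho^{2k+2}$ for $0\le k<d$, and $w_d=\rho^{2d}$. These weights are nonnegative and satisfy $\sum_{k=j}^dw_k=\rho^{2j}$. Multiplying (4) by $w_k$ and summing over $0\le k\le d$ proves the lemma. ∎

**Proposition 3.** *For every nonempty $\mathcal G$,*
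$$\operatorname{Adv}_d^+\big(\mathbb P(\,\cdot\mid A\in\mathcal G)\big)\le\frac{\sqrt{Z_d(\mathcal G)}}{\mu(\mathcal G)}.$$

*Proof.* Every function of a Bernoulli variable is affine, so
$$\mathbb E_{\mathbb P}[B_{\pi(i)\pi(j)}-q\mid A,\pi]=\rho\,(A_{ij}-q).$$
The entries of $B$ are independent given $(A,\pi)$. Thus $\mathbb E_{\mathbb P}[\psi_S(B)\mid A,\pi]=\rho^{|S|}\psi_{\pi^{-1}(S)}(A)$. If $S\cong H$, then $\pi^{-1}(S)$ is a uniform copy of $H$, independent of $A$. Therefore
$$g_S(A):=\mathbb E_{\mathbb P}[\psi_S(B)\mid A]=\rho^{|H|}N_H^{-1/2}\chi_H(A). \tag{5}$$

A function of degree at most $d$ in $B$ can be written as $f=\sum_{|S|\le d}f_S(A)\psi_S(B)$, and then $\mathbb E_{\mathbb Q}[f^2]=\sum_S\|f_S\|^2$. By Cauchy–Schwarz and (5),
$$\big(\mathbb E_{\mathbb P}[f\,\mathbf 1_{A\in\mathcal G}]\big)^2=\Big(\sum_{|S|\le d}\langle f_S,\mathbf 1_{\mathcal G}g_S\rangle\Big)^2\le\mathbb E_{\mathbb Q}[f^2]\sum_{|S|\le d}\|\mathbf 1_{\mathcal G}g_S\|^2=\mathbb E_{\mathbb Q}[f^2]\sum_{|H|\le d}\rho^{2|H|}\|\mathbf 1_{\mathcal G}\chi_H\|^2 .$$
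Apply Lemma 2, take square roots, and divide by $\mathbb P(A\in\mathcal G)=\mu(\mathcal G)$. ∎

## 3. Proof of Theorem 1

It remains to find a likely set $\mathcal G$ with $Z_d(\mathcal G)$ bounded. For $\delta,b\ge0$, let $\mathcal G_{\delta,b}$ be the set of graphs on $[n]$ in which every subgraph with $m\le d$ edges and $v$ vertices satisfies
$$m-v\le\delta m+b .$$
Theorem 1 needs only $b=0$. The case $b=5$ is used in Section 4.

**Lemma 4.** *If $d\le\sqrt n$ and $\delta=4\log(8\lambda)/\log n$, then $\mu(\mathcal G_{\delta,0})\ge1-2n^{-1/4}$.*

*Proof.* A violating subgraph has $m-v>\delta m$, and hence $v<m\le\sqrt n$. For such $v$ and $m$, the expected number of subgraphs with $v$ vertices and $m$ edges is
$$\binom nv\binom{\binom v2}{m}q^m\le\Big(\frac{en}v\Big)^v\Big(\frac{e\lambda v}{2n}\Big)^m\le(4\lambda)^m\Big(\frac vn\Big)^{m-v}\le(4\lambda)^m\,n^{-(m-v)/2}.$$
Since $m-v\ge1$ and $m-v>\delta m$, we have $(m-v)/2\ge(1+\delta m)/4$. Also $n^{\delta/4}=8\lambda$. So the expected number is at most $2^{-m}n^{-1/4}$. Summing over $v<m$ and over $m$ gives at most $n^{-1/4}\sum_{m\ge1}m2^{-m}=2n^{-1/4}$. ∎

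**Lemma 5.** *If $\rho^2d^{2\delta}\le\theta\alpha$ for some $\theta<1$, then $Z_d(\mathcal G_{\delta,b})$ is bounded by a constant depending only on $\theta$ and $b$.*

*Proof.* For $1\le m\le d$, let $c_m$ be the number of connected shapes in $\mathcal H_d(\mathcal G_{\delta,b})$ with $m$ edges. Such a shape consists of a spanning tree on $v\le m+1$ vertices and $m-v+1\le\delta m+b+1$ further edges. Each further edge can be chosen in at most $\binom{m+1}2\le m^2$ ways. By (1) and $m\le d$,
$$c_m\,\rho^{2m}\le C_0\,\alpha^{-m}\,m^{2(\delta m+b+1)}\rho^{2m}\le C_0\,m^{2b+2}\,\theta^m .$$

A shape in $\mathcal H_d(\mathcal G_{\delta,b})$ is determined by the multiset of its components, and these also lie in $\mathcal H_d(\mathcal G_{\delta,b})$. We have $\rho^2<\alpha<1/2$, and $(1-x)^{-1}\le e^{2x}$ for $0\le x\le1/2$. Hence
$$Z_d(\mathcal G_{\delta,b})\le\prod_{m=1}^d(1-\rho^{2m})^{-c_m}\le\exp\Big(2C_0\sum_{m\ge1}m^{2b+2}\theta^m\Big),$$
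and the last series converges. ∎

*Proof of Theorem 1(b).* Take $\delta=4\log(8\lambda)/\log n$ and $\mathcal G=\mathcal G_{\delta,0}$. Since $\varepsilon<\alpha<1$, condition (3) implies $d\le\sqrt n$. By Lemma 4,
$$\operatorname{TV}(\mathbb P,\mathbb P')=1-\mu(\mathcal G)\le2n^{-1/4}\le\tfrac12 .$$
Condition (3) says exactly that $d^{2\delta}\le e^\varepsilon$. Since $\alpha<1/2$,
$$\rho^2d^{2\delta}\le\alpha\,(1-\varepsilon/\alpha)\,e^{\varepsilon}\le\alpha\, e^{-\varepsilon}.$$
Lemma 5, with $\theta=e^{-\varepsilon}$, bounds $Z_d(\mathcal G)$ in terms of $\varepsilon$ alone. Proposition 3 then gives $\operatorname{Adv}^+_d(\mathbb P')\le2\sqrt{Z_d(\mathcal G)}\le C_\varepsilon$. ∎

*Proof of Theorem 1(a).* Let $\mathcal G$ be the set of all graphs on $[n]$. A shape with $k\le d$ edges has at most $2k$ vertices, so there are at most $\binom{2k^2}{k}\le(2d^2)^k/k!$ such shapes. Hence $Z_d(\mathcal G)\le e^{2\rho^2d^2}$, and Proposition 3 gives the claim. ∎

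This completes the proof of Theorem 1, and so of Theorem A.

## 4. Two complements

### No strong separation

Following [1], a statistic $f$ *strongly separates* $\mathbb P$ and $\mathbb Q$ if its standard deviations under both laws are $o(|\mathbb E_{\mathbb P}f-\mathbb E_{\mathbb Q}f|)$. The next inequality rules this out for the original, unconditioned model.

**Corollary 6.** *Under the hypotheses of Theorem 1(b), every $f$ of degree at most $d$ in $B$ satisfies*
$$|\mathbb E_{\mathbb P}f-\mathbb E_{\mathbb Q}f|\le C_\varepsilon\sqrt{\operatorname{Var}_{\mathbb Q}f}+2n^{-1/8}\sqrt{\operatorname{Var}_{\mathbb P}f}.$$

*Proof.* Theorem 1(b), applied to $\pm(f-\mathbb E_{\mathbb Q}f)$, gives $|\mathbb E_{\mathbb P'}f-\mathbb E_{\mathbb Q}f|\le C_\varepsilon\sqrt{\operatorname{Var}_{\mathbb Q}f}$. By Cauchy–Schwarz,
$$|\mathbb E_{\mathbb P'}f-\mathbb E_{\mathbb P}f|=\frac{|\operatorname{Cov}_{\mathbb P}(f,\mathbf 1_{A\in\mathcal G})|}{\mu(\mathcal G)}\le\sqrt{\frac{1-\mu(\mathcal G)}{\mu(\mathcal G)}\operatorname{Var}_{\mathbb P}f}\le2n^{-1/8}\sqrt{\operatorname{Var}_{\mathbb P}f}.$$
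Add the two bounds. ∎

### Conditioning on the parent graph

Theorem A asks only for some law $\mathbb P'$. The one chosen in [4] conditions on $G$ rather than on $A$. We show that Lemma 2 handles that law too.

**Proposition 7.** *If $\mathcal G$ is nonempty and invariant under relabeling the vertices, then*
$$\operatorname{Adv}_d\big(\mathbb P(\,\cdot\mid G\in\mathcal G)\big)\le\frac{\sqrt{Z_d(\mathcal G)}}{\mathbb P(G\in\mathcal G)}.$$

*Proof.* Define $\tilde\chi_H$ as we defined $\chi_H$, but with $p$ in place of $q$, and take inner products under $G(n,p)$. Lemma 2 holds for these functions, since its proof applies to any edge density.

By invariance, applying an independent uniform permutation to $A$ does not change the joint law of $(\mathbf 1_{G\in\mathcal G},A,B)$. After doing so, $A$ and $B$ are conditionally independent given $G$, and each is a uniformly relabeled subsample of $G$. We have
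$$\frac{sG_{ij}-q}{\sqrt{q(1-q)}}=\sqrt\rho\;\frac{G_{ij}-p}{\sqrt{p(1-p)}}.$$
So, as in (5), for $S\cong H$ both $\psi_S(A)$ and $\psi_S(B)$ have conditional mean $\rho^{|H|/2}N_H^{-1/2}\tilde\chi_H(G)$. Consequently
$$\sum_{|S|,|T|\le d}\big(\mathbb E_{\mathbb P}[\mathbf 1_{G\in\mathcal G}\,\psi_S(A)\psi_T(B)]\big)^2=\sum_{|H|,|J|\le d}\rho^{|H|+|J|}\langle\mathbf 1_{\mathcal G}\tilde\chi_H,\tilde\chi_J\rangle^2 .$$

The inner product is symmetric in $H$ and $J$, and $\rho^{|H|+|J|}\le(\rho^{2|H|}+\rho^{2|J|})/2$. By Bessel's inequality and Lemma 2, the right side is therefore at most
$$\sum_{|H|\le d}\rho^{2|H|}\sum_{J}\langle\mathbf 1_{\mathcal G}\tilde\chi_H,\tilde\chi_J\rangle^2\le\sum_{|H|\le d}\rho^{2|H|}\|\mathbf 1_{\mathcal G}\tilde\chi_H\|^2\le Z_d(\mathcal G).$$
To finish, expand $f$ in the $\mathbb Q$-orthonormal basis $\psi_S(A)\psi_T(B)$ and apply Cauchy–Schwarz. ∎

In [4, Section 3] one assumes the hypotheses of Theorem A(b), together with $d\ge100$ and $\rho\ge1/d$. The conditioning event is $G\in\mathcal G^*$, where $\mathcal G^*$ consists of the graphs that have no subgraph with $v\le d^2$ vertices and $m$ edges such that
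$$(n^{1+4/d}d^{20})^v(qd^6)^m<1/\log n. \tag{6}$$

This event is likely. Since $s\ge\rho\ge1/d$, we have $p\le qd$. For a pair $(v,m)$ satisfying (6) with $v\le d^2$, the expected number of such subgraphs of $G$ is at most
$$n^v(d^4p)^m\le n^v(qd^5)^m\le d^{-20v-m}/\log n.$$
Summing over $v$ and $m$ gives $\mathbb P(G\notin\mathcal G^*)=O(1/\log n)$.

Next, take a subgraph of a member of $\mathcal G^*$ with $v<m\le d$. It violates (6). Using $n^{4v/d}\le n^4$ and $\log n\le n$, we get $n^{m-v}\le n^5(nq\,d^{26})^m$. Thus
$$\mathcal G^*\subseteq\mathcal G_{\delta,5},\qquad\text{where }\ \delta=\frac{\log(nq\,d^{26})}{\log n}.$$
By (2), $\delta\log d\to0$, so $\rho^2d^{2\delta}\le\alpha-\varepsilon/2$ for large $n$. Lemma 5 gives $Z_d(\mathcal G^*)\le Z_d(\mathcal G_{\delta,5})=O(1)$. Proposition 7 now proves Theorem A(b) for the law $\mathbb P(\,\cdot\mid G\in\mathcal G^*)$ used in [4].

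## References

[1] A. S. Bandeira, A. El Alaoui, S. B. Hopkins, T. Schramm, A. S. Wein and I. Zadik. The Franz–Parisi criterion and computational trade-offs in high dimensional statistics. *NeurIPS*, 2022.

[2] G. Chen, J. Ding, S. Gong and Z. Li. A computational transition for detecting correlated stochastic block models by low-degree polynomials. arXiv:2409.00966.

[3] A. Dhawan, C. Mao and A. S. Wein. Detection of dense subhypergraphs by low-degree polynomials. arXiv:2304.08135.

[4] J. Ding, H. Du and Z. Li. Low-degree hardness of detection for correlated Erdős–Rényi graphs. *Annals of Statistics*, 2025. arXiv:2311.15931. Section and theorem numbers refer to the arXiv version.

[5] C. Feng. Strong detection threshold for correlated Erdős–Rényi graphs with constant average degree. arXiv:2506.12752.

[6] C. Mao, Y. Wu, J. Xu and S. H. Yu. Testing network correlation efficiently via counting trees. *Annals of Statistics*, 2024.

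[7] R. Otter. The number of trees. *Annals of Mathematics* 49 (1948), 583–599.
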